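\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\dv}{\mathrm{div}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Shuffle algebras and PBWD bases: the classical limit approach}
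\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, uniform in the simple Lie algebra, that the positive subalgebra of a quantum
loop algebra is isomorphic to the Feigin-Odesskii shuffle algebra, and that ordered monomials in
arbitrary lifts of the classical root vectors form a basis of it. The proof is a dimension count at
$v=1$, and uses only classical Lie theory and Nakayama's lemma. In types $C_n$ and $D_n$, this
contains the shuffle and PBWD theorems of Hu and Tsymbaliuk. We then deduce their PBWD theorems for
the Lusztig and RTT integral forms from standard facts on finite quantum groups, and show that the
two forms are dual.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Let $\fg$ be a simple Lie algebra. The positive subalgebra $U=U^>_v(L\fg)$ of its quantum loop algebra
is defined by generators $e_{i,r}$ and relations. Following Feigin and Odesskii~\cite{FO97},
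Enriquez~\cite{Enr00,Enr03} mapped it to an algebra $S$ of rational functions cut out by \emph{pole} and
\emph{wheel} conditions, and conjectured that the resulting homomorphism
\begin{equation}\label{eq:intro}
  \Psi\colon U\longrightarrow S
\end{equation}
is bijective. A companion problem is to construct PBWD (Poincar\'e-Birkhoff-Witt-Drinfeld) bases
of~$U$, which consist of ordered monomials in iterated $v$-commutators of the generators.

\medskip\noindent
Three methods have been used to prove that~\eqref{eq:intro} is bijective. The first filters $S$ by
\emph{specialization maps}, one type at a time: see~\cite{Neg13,Tsy18} for $A_n$, \cite{HT24} for
$B_n$ and $G_2$, and the paper of Hu and Tsymbaliuk~\cite{HT25} for $C_n$ and $D_n$. It requires an
analysis of orders of vanishing for each pair of positive roots, and it also yields PBWD bases and
integral forms. The second, due to Negu\c{t} and Tsymbaliuk~\cite{NT21}, covers all finite types.
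It rests on a theory of Lyndon loop words and on a comparison with the PBW bases of the affine
Drinfeld-Jimbo algebra. The third is the duality between relations and wheel conditions for general
quivers~\cite{Neg22}, carried out in~\cite{NT26} for superalgebras of types $B,C,D$ by a study of
specialization patterns.

\medskip\noindent
In this note we compare both sides of~\eqref{eq:intro} with a classical enveloping algebra. Up to a
shift of modes, every element of $U$ lies in the subalgebra $U^{\geq0}$ generated by the $e_{i,r}$
with $r\geq0$. Likewise, every element of $S$ can be shifted into the subalgebra $S^{\geq0}$ of
functions that stay finite when any set of variables is scaled to $0$. Let $\varkappa(\gamma,d)$ be
the dimension of the component of weight $\gamma$ and degree $d$ in the enveloping algebra of
$\fn[t]$. Setting $v=1$, we prove
\begin{equation}\label{eq:chain}
  \dim U^{\geq0}_{\gamma,d}\ \leq\ \varkappa(\gamma,d)\ \leq\ \dim\Psi(U^{\geq0}_{\gamma,d})
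  \ \leq\ \dim S^{\geq0}_{\gamma,d}\ \leq\ \varkappa(\gamma,d).
\end{equation}
This gives injectivity and surjectivity at once. The PBWD theorem, for arbitrary root vectors, then
follows from a short lemma on graded algebras. Neither proof distinguishes types or quotes any
theorem about quantum groups.

\medskip\noindent
Several ingredients have earlier sources. Enriquez~\cite{Enr03} used the classical limit to prove
flatness and injectivity over $\mathbb{C}[[\hbar]]$. Lemmas~\ref{present} and~\ref{kernel} are
versions of his results; we prove the first by Serre's Weyl group argument, and the second by a
direct computation in place of Lie bialgebra duality. Viewing classical wheel functions as
functionals on an enveloping algebra is due to Feigin and Stoyanovsky~\cite{FS94}. The algebra
$S^{\geq0}$ comes from Negu\c{t}'s slope filtration~\cite{Neg13,NT24}, and a dimension count against
a pairing, at generic $v$, also concludes the proof in~\cite{NT21}. Lemma~\ref{HN} is a
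Harder-Narasimhan argument in the spirit of~\cite{Rei03,TW16}. What we add is the observation that
the slope condition makes the problem finite-dimensional and survives the limit $v=1$, where the
classical PBW theorem gives the sharp bound.

\medskip\noindent
We recover in full the four key results of~\cite{HT25}, namely Theorems~2.2, 2.3, 2.6 and~2.8 there,
the first two for all $\fg$. The last two concern integral forms, and for them we quote standard
results on finite quantum groups and Hall-Littlewood polynomials. We do not reprove the further
results of~\cite{HT25}: the description of the integral forms by divisibility of specializations,
the Yangian counterparts, and the comparison with the RTT presentation.

\subsection{Outline of the paper}

\begin{itemize}
\item In Section~\ref{sec:pre}, we define the algebras and state the theorems. We then introduce the
classical limit and list its three key properties, Lemmas~\ref{present}--\ref{bound}.
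\item In Section~\ref{sec:main}, we prove these lemmas and deduce the main results,
Theorems~\ref{main} and~\ref{pbwd}.
\item In Section~\ref{sec:int}, we prove Theorems~\ref{lus} and~\ref{rtt} on the integral forms in
types $C_n$ and $D_n$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Quantum loop algebras and shuffle algebras}

Let $\fg=\fn^-\oplus\fh\oplus\fn$ be a split simple Lie algebra over $\BQ$, with Chevalley generators
$\se_i,\sff_i,\sh_i$ for $i\in I=\{1,\dots,n\}$, Cartan matrix $(a_{ij})$, simple roots $\alpha_i$,
positive roots $\Delta^+$, and root vectors $\se_\beta\in\fn$. Short roots satisfy $(\beta,\beta)=2$.
Put $d_i=(\alpha_i,\alpha_i)/2$, $v_i=v^{d_i}$ and $v_\beta=v^{(\beta,\beta)/2}$. For
$\gamma=\sum\gamma_i\alpha_i$ in $Q^+=\bigoplus\BN\alpha_i$, put $|\gamma|=\sum\gamma_i$. Quantum
factorials and binomials are built from $[k]_u=(u^k-u^{-k})/(u-u^{-1})$.

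The algebra $U=U^>_v(L\fg)$ is generated over $K=\BQ(v)$ by the coefficients of the series
$e_i(z)=\sum_{r\in\BZ}e_{i,r}z^{-r}$, with relations
\begin{gather}
  (z-v_i^{a_{ij}}y)\,e_i(z)e_j(y)=(v_i^{a_{ij}}z-y)\,e_j(y)e_i(z),\label{eq:quad}\\
  \Sym_{z_1,\dots,z_m}\sum_{k=0}^m(-1)^k\begin{bmatrix}m\\k\end{bmatrix}_{v_i}
  e_i(z_1)\cdots e_i(z_k)\,e_j(y)\,e_i(z_{k+1})\cdots e_i(z_m)=0,\label{eq:serre}
\end{gather}
where $i\neq j$ and $m=1-a_{ij}$ in~\eqref{eq:serre}. The letter $e_{i,r}$ has \emph{color} $i$,
\emph{weight} $\alpha_i$ and \emph{degree} (or \emph{mode})~$r$. Subscripts $\gamma$ and $d$ denote
components of given weight and degree.

The \textbf{shuffle algebra} is $S=\bigoplus_{\gamma\in Q^+}S_\gamma$. Here $S_\gamma$ consists of the
functions
\begin{equation}\label{eq:pole}
  F=\frac{f}{\prod_{i<j,\ a_{ij}\neq0}\prod_{a,b}(x_{i,a}-x_{j,b})}
\end{equation}
of variables $x_{i,a}$ ($1\leq a\leq\gamma_i$), whose \emph{numerator} $f$ is a Laurent polynomial
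over $K$, symmetric in the variables of each color $i$, that satisfies the \emph{wheel conditions}
\begin{equation}\label{eq:wheel}
  f=0\quad\text{when}\quad x_{i,1}=v_i^2x_{i,2}=\dots=v_i^{-2a_{ij}}x_{i,1-a_{ij}}=v_i^{-a_{ij}}x_{j,1}
  \qquad(a_{ij}<0).
\end{equation}
For a ratio $y$ of two variables of colors $i$ and $j$, put $q=v^{-(\alpha_i,\alpha_j)}$ and
\begin{equation}\label{eq:g}
  \zeta(y)=\frac{y-q}{y-1},\qquad
  g(y)=\frac{\zeta(y)}{\zeta(1/y)}=\frac{q-y}{1-qy}=q+(q^2-1)\sum_{l\geq1}q^{l-1}y^l.
\end{equation}
Thus $\zeta(0)=q$ and $\zeta(\infty)=1$. The expansion of $g$ at $\infty$ is obtained from the one
above by inverting $q$ and $y$. For sets of variables, $\zeta(X'/X'')$ and $g(X'/X'')$ denote products
over all pairs. The product on $S$ is
\[
  (F\star G)(X)=\sum_{X=X'\sqcup X''}F(X')\,G(X'')\,\zeta(X'/X'').
\]
It is associative. It preserves $S$, since poles between variables of one color cancel in the sum,
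and a wheel split between $X'$ and $X''$ meets a zero of $\zeta(X'/X'')$.

Let $\Psi(e_{i,r})=x_{i,1}^r$. On a word $w=e_{i_1,r_1}\cdots e_{i_k,r_k}$ this gives
\begin{equation}\label{eq:word}
  \Psi(w)=\Sym\Big(x_1^{r_1}\cdots x_k^{r_k}\prod_{a<b}\zeta(x_a/x_b)\Big),
\end{equation}
summed over all ways to list the variables as $x_1,\dots,x_k$ with $x_a$ of color $i_a$.

\begin{Thm}\label{main}
For every $\fg$, the map $\Psi$ defines a $K$-algebra isomorphism $U\to S$.
\end{Thm}

\subsection{Root vectors and PBWD bases}\label{ssec:roots}

Let $A\subset K$ be the local ring of functions regular at $v=1$, and put $\hbar=v-1$. Let $T$ be the
free $A$-algebra on the letters $e_{i,r}$; it maps to both $U$ and $S$. Write $\sU(\cdot)$ for
enveloping algebras and $L\fn=\fn[t,t^{-1}]$. The \textbf{classical limit} is the ring homomorphism
\[
  \pi\colon T\longrightarrow\sU(L\fn),\qquad v\mapsto1,\quad e_{i,r}\mapsto\se_it^r.
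\]
A \emph{lift} of $(\beta,s)\in\Delta^+\times\BZ$ is an element of $T_{\beta,s}$ whose classical limit
lies in $\BQ^\times\se_\beta t^s$. A \emph{root vector} $E_{\beta,s}\in U$ is any $K^\times$-multiple
of the image of a lift.

Fix an invertible linear map $\theta$ of $\mathbb{R}^I$, order $\mathbb{R}^I$ lexicographically, and
define the \emph{slope} of a nonzero $\gamma\in Q^+$ by $\mu(\gamma)=\theta(\gamma)/|\gamma|$. The
slope of a sum is a convex combination, with positive coefficients, of the slopes of the summands.
Distinct positive roots have distinct slopes, so $\mu$ defines a total order $<$ on $\Delta^+$, which
we call a \emph{slope order}. It is convex: if $\beta<\beta'$ and $\beta+\beta'$ is a root, then
$\beta<\beta+\beta'<\beta'$. Order $\Delta^+\times\BZ$ lexicographically. For a finitely supported
$h\colon\Delta^+\times\BZ\to\BN$, put
\[
  E_h=\prod_{(\beta,s)}^{\rightarrow}E_{\beta,s}^{h(\beta,s)}.
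\]

\begin{Thm}\label{pbwd}
For every $\fg$, every slope order and every choice of root vectors, the ordered monomials $E_h$ form
a $K$-basis of $U$.
\end{Thm}

Let us check that this contains~\cite[Theorem 2.3]{HT25}. In type $C_n$ the root $\alpha_n$ is long,
and in type $D_n$ both $\alpha_{n-1}$ and $\alpha_n$ are adjacent to $\alpha_{n-2}$. Roots are labeled
by sequences of colors. One puts $[i,j]=(i,\dots,j)$, except that $[i,n]=(i,\dots,n-2,n)$ in type
$D_n$ for $i\leq n-2$. For $i<j<n$, the sequence $[i,n,j]$ is $[i,n]$ followed by $n-1,\dots,j$. Type
$C_n$ has the further roots $[i,n,i]=[i,n-1]+[i,n]$ for $i<n$. In~\cite{HT25}, roots are ordered first
by $i$, and then by
\begin{equation}\label{eq:order}
  [i,i]<\dots<[i,n-1]<[i,n,i]<[i,n]<[i,n,n-1]<\dots<[i,n,i+1],
\end{equation}
omitting the terms that do not exist. This is the slope order for $\theta=-\mathrm{id}$. Indeed,
$|\beta|/\beta_i$ strictly increases along~\eqref{eq:order}, apart from a tie between $[i,n-1]$ and
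$[i,n]$ in type $D_n$, which is broken by the coefficient of $\alpha_{n-1}$.

Write $[a,b]_\lambda=ab-\lambda ba$. The vector attached in~\cite{HT25} to the root $(i_1,\dots,i_k)$
is the first of the expressions
\begin{equation}\label{eq:brackets}
  [\cdots[e_{i_1,s_1},e_{i_2,s_2}]_{\lambda_1},\cdots,e_{i_k,s_k}]_{\lambda_{k-1}},\qquad
  [E_{[i,n-1],s'},E_{[i,n],s''}]_\lambda,
\end{equation}
and the one attached to $[i,n,i]$ is the second. The modes are arbitrary with sum $s$, and the
parameters $\lambda$ are arbitrary in $v^{\BZ}$. Every intermediate bracket has a root as its weight,
so the classical limit is a nonzero multiple of $\se_\beta t^s$. Hence these are root vectors in our
sense.

\subsection{Two integral forms in types $C_n$ and $D_n$}

Let $\CZ=\BZ[v,v^{-1}]$. For $p\in\BZ^I$, the \emph{shift} $\tau_p\colon e_{i,r}\mapsto e_{i,r+p_i}$ is
an automorphism of $T$ and of $U$, for any $\fg$. Under $\Psi$, it becomes multiplication by
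$\prod x_{i,a}^{p_i}$. We put $\tau=\tau_{(1,\dots,1)}$.

Now let $\fg$ be of type $C_n$ or $D_n$, with the order~\eqref{eq:order}. Define $E^\pm_\beta$
by~\eqref{eq:brackets}, taking all modes zero and $\lambda=v^{\mp(\gamma',\gamma'')}$ in a bracket of
elements of weights $\gamma',\gamma''$; if $\beta=[i,n,i]$, divide the result by $[2]_v$. Fix a sign,
and for each $(\beta,s)$ let $E_{\beta,s}$ be any shift of $E^\pm_\beta$ of degree $s$. For $E$ of
weight $\beta\in\Delta^+$, put
\[
  E^{(k)}=E^k/[k]_{v_\beta}!,\qquad E^*=(v_\beta-v_\beta^{-1})E.
\]
Then $E_{\beta,s}^{(k)}$ and $E_{\beta,s}^*$ are the elements $\tilde{\mathbf{E}}^{\pm,(k)}_{\beta,s}$
and $\tilde{\mathcal{E}}^\pm_{\beta,s}$ of~\cite[\S2.3]{HT25}. Let
\[
  E_h^{\dv}=\prod^{\rightarrow}_{(\beta,s)}E_{\beta,s}^{(h(\beta,s))},\qquad
  E_h^*=\prod^{\rightarrow}_{(\beta,s)}(E^*_{\beta,s})^{h(\beta,s)}.
\]
The \textbf{Lusztig form} $\bU$ is the $\CZ$-subalgebra of $U$ generated by all $e_{i,r}^{(k)}$. The
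\textbf{RTT form} $\CU$ is the $\CZ$-subalgebra generated by all $E^*_{\beta,s}$.

\begin{Thm}\label{lus}
For any of the above choices, the monomials $E^{\dv}_h$ form a $\CZ$-basis of $\bU$.
\end{Thm}

\begin{Thm}\label{rtt}
The algebra $\CU$ does not depend on the choices, and the monomials $E^*_h$ form a $\CZ$-basis of it.
The lattices $\bU$ and $\CU$ are dual to each other under the pairing~\eqref{eq:pairing} below.
\end{Thm}

The duality statement is the analogue of the type $A_n$ result of~\cite{Tsy19}.

\subsection{Key properties of the classical limit}

Let $\fg$ be arbitrary again. Let $T^{\geq0}\subset T$ and $U^{\geq0}\subset U$ be the subalgebras
generated by the $e_{i,r}$ with $r\geq0$. Let $R\subset T$ be the ideal generated by the coefficients
of~\eqref{eq:quad}--\eqref{eq:serre}. Let $R^{\geq0}$ be the ideal of $T^{\geq0}$ generated by those
coefficients that lie in $T^{\geq0}$.

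\begin{Lem}\label{present}
The map $\pi$ induces isomorphisms
\[
  T^{\geq0}/(R^{\geq0}+\hbar T^{\geq0})\simeq\sU(\fn[t]),\qquad T/(R+\hbar T)\simeq\sU(L\fn).
\]
\end{Lem}

\begin{Lem}\label{kernel}
If $u\in T$ and $\Psi(u)=0$, then $\pi(u)=0$.
\end{Lem}

Let $S^{\geq0}$ consist of those $F\in S$ for which $F(\xi X',X'')$ is regular at $\xi=0$, for every
splitting $X'\sqcup X''$ of the variables. In terms of~\eqref{eq:pole}, this says:
\begin{equation}\label{eq:support}
\begin{gathered}
  \text{the degree in $X'$ of each monomial of $f$ is at least the number}\\
  \text{of factors of the denominator that have both variables in $X'$.}
\end{gathered}
\end{equation}
Since $\zeta$ is regular at $0$ and $\infty$, formula~\eqref{eq:word} gives
$\Psi(U^{\geq0})\subset S^{\geq0}$. We also have
\begin{equation}\label{eq:exhaust}
  U=\bigcup_{M\geq0}\tau^{-M}U^{\geq0},\qquad S=\bigcup_{M\geq0}\tau^{-M}S^{\geq0}.
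\end{equation}

\begin{Lem}\label{bound}
We have $\dim_KS^{\geq0}_{\gamma,d}\leq\varkappa(\gamma,d):=\dim_\BQ\sU(\fn[t])_{\gamma,d}$.
\end{Lem}

\section{Shuffle algebra realization and PBWD bases}\label{sec:main}

In this section, $\fg$ is of any type. We prove the three lemmas and deduce Theorems~\ref{main}
and~\ref{pbwd}.

\subsection{Proofs of the key properties}

\begin{proof}[Proof of Lemma~\ref{present}]
The second isomorphism follows from the first by shifting. At $v=1$, relation~\eqref{eq:quad} says
that $[e_{i,r},e_{j,s}]$ depends only on $r+s$. By antisymmetry, letters of one color then commute.
Hence $\ad(e_{i,r_1})\cdots\ad(e_{i,r_k})e_{j,s}$ depends on the modes only through their sum, and we
abbreviate it to $\ad(e_i)^ke_j$. So the first quotient is $\sU(\fL)$, where the Lie algebra $\fL$ has
generators $e_{i,r}$ ($r\geq0$) and relations
\begin{equation}\label{eq:classical}
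  [e_{i,r+1},e_{j,s}]=[e_{i,r},e_{j,s+1}],\qquad
  \ad(e_{i,r_1})\cdots\ad(e_{i,r_m})e_{j,s}=0\quad(i\neq j,\ m=1-a_{ij}).
\end{equation}
As $\fL$ surjects onto $\fn[t]$, it suffices to prove $\dim\fL_{\gamma,d}=\dim\fn_\gamma$ for $d\geq0$.

Let $\fh[t]$ act on $\fL$ by $[\sh_it^r,e_{j,s}]=a_{ij}e_{j,r+s}$, and fix $i$. We claim that
$\phi(e_{j,r})=-\delta_{ij}\sh_it^r$ defines a derivation $\phi\colon\fL\to\fh[t]\ltimes\fL$. The first
relation is respected, because
$\phi[e_{j,r},e_{l,s}]=\delta_{il}a_{ij}e_{j,r+s}-\delta_{ij}a_{il}e_{l,r+s}$ depends only on $r+s$.
For $j\neq i$, we have
\[
  \phi\big(\ad(e_i)^ke_j\big)=-k(a_{ij}+k-1)\ad(e_i)^{k-1}e_j,\qquad
  \phi\big(\ad(e_j)^ke_i\big)=a_{ij}\ad(e_j)^{k-1}e_j.
\]
These vanish for $k=1-a_{ij}$ and $k=1-a_{ji}$ respectively, which proves the claim.

Since $\fL_{2\alpha_i}=0$, the operators $\ad(e_{i,0}),\ad(\sh_i),\phi$ preserve
$\bigoplus_{\gamma\neq\alpha_i}\fL_\gamma$, and they form an $\mathfrak{sl}_2$-triple there. The first
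is locally nilpotent by~\eqref{eq:classical}, and the last because it lowers weights. Therefore
$\dim\fL_{\gamma,d}=\dim\fL_{s_i\gamma,d}$ for $\gamma\neq\pm\alpha_i$, where $s_i$ is the simple
reflection. The same holds for $\fn$. If $\gamma\in Q^+$ is nonzero and not simple, pick $i$ with
$(\gamma,\alpha_i)>0$. Then $s_i\gamma$ either has smaller height or lies outside $Q^+$, and we
conclude by induction on the height.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{kernel}]
We may assume that $u$ has weight $\gamma\neq0$, and argue by induction on $|\gamma|$. We first show
that $\pi(u)$ commutes with every $\sff_it^m$ in $\sU(\fg[t,t^{-1}])$. This is clear if $\gamma_i=0$,
so let $\gamma_i>0$.

For a word $w=e_{i_1,r_1}\cdots e_{i_k,r_k}$, let $w_a$ be $w$ without its $a$-th letter. Let $x_b$ act
by adding $1$ to the mode $r_b$. Put
\[
  D(z)w=\sum_{a:\,i_a=i}z^{r_a}\prod_{b>a}g(z/x_b)\cdot w_a,
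\]
where $z$ has color $i$. Let $D^0_r,D^\infty_r\colon T\to T$ be the coefficients of $z^r$ in the
expansions at $z=0$ and $z=\infty$. Single out one variable $z$ of color $i$ in~\eqref{eq:word}, and let
$X$ be the set of the others. Then $\Psi(D^0_rw)$ and $\Psi(D^\infty_rw)$ are the coefficients of $z^r$
in the two expansions of $\Psi(w)(z,X)/\zeta(X/z)$. Hence $\Psi(D^0_ru)=\Psi(D^\infty_ru)=0$.

By~\eqref{eq:g}, both expansions of $g(y)$ equal $1$ modulo $\hbar$. The one at $\infty$ minus the one
at $0$ equals $2\hbar(\alpha_i,\alpha_j)\sum_{l\in\BZ}y^l$ modulo $\hbar^2$. Thus
$D'_m=(D^\infty_{-m}-D^0_{-m})/(2d_i\hbar)$ preserves $T$, and modulo $\hbar$
\[
  D^0_rw\equiv\sum_{a:\,(i_a,r_a)=(i,r)}w_a,\qquad
  D'_mw\equiv\sum_{a:\,i_a=i}\ \sum_{b>a}a_{i,i_b}\,x_b^{r_a+m}w_a.
\]
On the other hand, $[\pi(w),\sff_it^m]$ is the sum of the products obtained by replacing one factor
$\se_it^{r_a}$ by $\sh_it^{r_a+m}$. Moving that factor to the right end gives
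\[
  [\pi(w),\sff_it^m]=\pi(D'_mw)+\sum_r\pi(D^0_rw)\cdot\sh_it^{r+m}.
\]
The elements $D'_mu$ and $D^0_ru$ are killed by $\Psi$, hence by $\pi$ by induction. So
$[\pi(u),\sff_it^m]=0$.

Suppose that $\pi(u)\neq0$. Its leading term for the PBW filtration is a nonconstant polynomial $P$ in
the variables $\se_\beta t^s$. In the symmetric algebra of $\fg[t,t^{-1}]$, we get
\[
  \sum_{\beta,s}\frac{\partial P}{\partial(\se_\beta t^s)}\cdot[\se_\beta,\sff_i]t^{s+m}=0
  \qquad\text{for all }i,m.
\]
For $m\gg0$, the nonzero vectors $[\se_\beta,\sff_i]t^{s+m}$ that occur here, together with the
variables of $P$, are linearly independent. So $\partial P/\partial(\se_\beta t^s)=0$ whenever
$[\se_\beta,\sff_i]\neq0$. Every $\beta$ admits such an $i$, so $P$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bound}]
By~\eqref{eq:support}, the numerators of elements of $S^{\geq0}_{\gamma,d}$ are polynomials of a fixed
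degree. Those with coefficients in $A$ form a saturated submodule of a free $A$-module of finite rank.
A basis of this submodule therefore stays linearly independent at $v=1$. So it suffices to bound the
dimension of the $\BQ$-space of symmetric functions~\eqref{eq:pole} of weight $\gamma$ and degree $d$
that satisfy~\eqref{eq:support} and the wheel conditions with $v=1$.

For such an $F$ and a word $w=e_{i_1,r_1}\cdots e_{i_k,r_k}$ of weight $\gamma$, let $\lambda_F(w)$ be
the coefficient of $x_1^{r_1}\cdots x_k^{r_k}$ in the expansion of $F$ in the region
$|x_1|\gg\dots\gg|x_k|$, where $x_a$ has color $i_a$. The functional $\lambda_F$ determines $F$. Note
that the expansion of a factor $1/(x_a-x_b)$ depends only on which of its two variables comes first.

We claim that $\lambda_F$ kills the relations~\eqref{eq:classical}, multiplied by any words on both
sides. For the first relation, let $z,y$ be the variables of its two letters. Then $(z-y)F$ has no
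factor $z-y$ in its denominator, so its expansions for the two orders of $z,y$ agree, as required.

For the second relation, let $z_1,\dots,z_m,y$ be the variables. The value of $\lambda_F$ is a
coefficient of $\sum_{J\subset\{1,\dots,m\}}(-1)^{|J|}F^J$, where $F^J$ is the expansion in which $z_a$
comes after $y$ exactly for $a\in J$. If $a_{ij}=0$, the two terms cancel. Otherwise $f$ vanishes at
$z_1=\dots=z_m=y$, so it lies in the ideal generated by the $z_a-y$. Thus $F=\sum_aF_a$, where the
denominator of $F_a$ lacks the factor $z_a-y$. Then $F_a^J$ does not depend on whether $a\in J$, and
the terms cancel in pairs.

By Lemma~\ref{present}, $\lambda_F$ is therefore a functional on $\sU(L\fn)_{\gamma,d}$. Let
$X'=\{x_c,\dots,x_k\}$. The terms in the expansion of $1/(x_a-x_b)$ have degree $-1$ in $X'$ if both
variables lie in $X'$, and nonnegative degree otherwise. So~\eqref{eq:support} gives $\lambda_F(w)=0$
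whenever $r_c+\dots+r_k<0$. Thus $\lambda_F$ kills the second summand of the PBW decomposition
\[
  \sU(L\fn)=\sU(\fn[t])\ \oplus\ \sU(L\fn)\cdot t^{-1}\fn[t^{-1}].
\]
Hence $F\mapsto\lambda_F$ embeds our space into the dual of $\sU(\fn[t])_{\gamma,d}$.
\end{proof}

\subsection{The shuffle algebra realization}

It is known~\cite{Enr00} that $\Psi$ respects the relations; here is a short check. For
\eqref{eq:quad}, use $(z-v_i^{a_{ij}}y)\zeta(z/y)=(v_i^{a_{ij}}z-y)\zeta(y/z)$. By the $v$-binomial
theorem, the image of each coefficient of~\eqref{eq:serre} is a Laurent polynomial times $G_m$, where
\[
  G_0=\Psi(e_{j,0}),\qquad G_k=\Psi(e_{i,0})\star G_{k-1}-v_i^{2k-1-m}\,G_{k-1}\star\Psi(e_{i,0}).
\]
Now $G_k\to0$ as $x_{i,1}\to\infty$. Indeed, the terms with $x_{i,1}$ inside $G_{k-1}$ tend to $0$ by
induction, and the limits of the other two terms cancel. So the numerator of $G_m$, which is a
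polynomial, is zero if $a_{ij}=0$, and is otherwise independent of the variables of color $i$. In the
latter case it vanishes by~\eqref{eq:wheel}.

\begin{Prop}\label{half}
\textup{(a)} For any root vectors, the elements $\Psi(E_h)$ are linearly independent.

\noindent
\textup{(b)} For $s\geq0$, choose lifts $Z_{\beta,s}$ in $T^{\geq0}$. Then the ordered monomials in the
$Z_{\beta,s}$ form a basis of $U^{\geq0}$, and $\Psi\colon U^{\geq0}\to S^{\geq0}$ is bijective.
\end{Prop}

\begin{proof}
(a) We may replace the root vectors by their lifts. Scale a nontrivial relation
$\sum c_h\Psi(E_h)=0$ so that all $c_h$ lie in $A$ and some $c_h(1)$ is nonzero. Lemma~\ref{kernel}
gives $\sum c_h(1)\pi(E_h)=0$, which contradicts the classical PBW theorem.

(b) Such lifts exist, since the $\se_it^r$ with $r\geq0$ generate $\fn[t]$. By Lemma~\ref{present} and
the PBW theorem, the $\varkappa(\gamma,d)$ ordered monomials of weight $\gamma$ and degree $d$ span the
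finitely generated $A$-module $(T^{\geq0}/R^{\geq0})_{\gamma,d}$ modulo $\hbar$. By Nakayama's lemma
they span it, so they span $U^{\geq0}_{\gamma,d}$ over $K$. Together with (a) and Lemma~\ref{bound},
this proves~\eqref{eq:chain}. All its inequalities are therefore equalities.
\end{proof}

Combining Proposition~\ref{half}(b) with~\eqref{eq:exhaust}, we obtain Theorem~\ref{main}.\qed

\subsection{PBWD bases}

The modes in~\eqref{eq:brackets} may be unbounded, so Theorem~\ref{pbwd} needs one more step. Let
$L=\bigoplus_{\gamma\in Q^+}L_\gamma$ be a graded algebra over the commutative ring $L_0$. Put
\[
  N_\gamma(L)=\sum L_{\gamma'}L_{\gamma''},\qquad\text{summed over nonzero $\gamma',\gamma''$ with
  $\gamma'+\gamma''=\gamma$ and $\mu(\gamma')<\mu(\gamma'')$}.
\]

\begin{Lem}\label{HN}
Suppose that $B_\gamma\subset L_\gamma$ spans $L_\gamma/N_\gamma(L)$ for each $\gamma\neq0$. Then $L$ is
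spanned by the products $b_1\cdots b_k$ of elements of the sets $B_\gamma$ with strictly increasing
slopes.
\end{Lem}

\begin{proof}
Let $V$ be the span of these products, and assume that $V$ contains all components of height less
than $|\gamma|$. List the nonzero $\gamma'\in Q^+$ with $\gamma-\gamma'\in Q^+$ by increasing slope,
and by decreasing height for equal slopes. We show $L_{\gamma'}L_{\gamma-\gamma'}\subset V$ by
induction along this finite list. The case $\gamma'=\gamma$ proves the lemma.

The left factors in $N_{\gamma'}(L)$ have slope less than $\mu(\gamma')$, so
$N_{\gamma'}(L)L_{\gamma-\gamma'}\subset V$. It remains to treat $b\,b_1\cdots b_k$, where
$b\in B_{\gamma'}$ and $b_1,\dots,b_k$ have strictly increasing slopes. If $k=0$ or $\mu(b)<\mu(b_1)$,
this product lies in $V$. Otherwise $bb_1$ has slope at most $\mu(\gamma')$ and height greater than
$|\gamma'|$, so its weight comes earlier in the list.
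\end{proof}

Call an ordered monomial \emph{pure} if all its factors have the same weight, and \emph{mixed}
otherwise. Write $N_\gamma=N_\gamma(U)$. A mixed monomial lies in $N_\gamma$, as one sees by cutting it
after the factors attached to its smallest root. Shifts preserve $N_\gamma$, and
\begin{equation}\label{eq:ideal}
  U_{a\beta}\,N_\beta\,U_{b\beta}\subset N_{(a+b+1)\beta}\qquad(a,b\geq0),
\end{equation}
because $\mu(\gamma')<\mu(\beta)<\mu(\gamma'')$ implies
$\mu(a\beta+\gamma')<\mu(\beta)<\mu(\gamma''+b\beta)$.

\begin{proof}[Proof of Theorem~\ref{pbwd}]
Independence is Proposition~\ref{half}(a). For spanning, by Lemma~\ref{HN}, it suffices to show that
the pure $E_h$ of weight $\gamma$ span $U_\gamma/N_\gamma$.

First, $E_{\beta,s}$ spans $U_{\beta,s}$ modulo $N_\beta$. Indeed, given $u\in U_{\beta,s}$, take $M$ so
large that $\tau^M$ moves $u$ into $U^{\geq0}$ and the lift of $E_{\beta,s}$ into $T^{\geq0}$. Apply
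Proposition~\ref{half}(b), using this shifted lift as one of the $Z$'s. All other ordered monomials of
the same weight and degree are mixed.

Now let $u\in U_\gamma$. For large $M$, it is a combination of ordered monomials in the
$\tau^{-M}Z_{\beta,s}$. The mixed ones lie in $N_\gamma$. In a pure one, by the previous paragraph
and~\eqref{eq:ideal}, each factor may be replaced modulo $N_\gamma$ by a multiple of the $E_{\beta,s'}$
of the same degree.
\end{proof}

We record a consequence for later use:
\begin{equation}\label{eq:pure}
  \text{the pure $E_h$ of weight $\gamma$ form a basis of $U_\gamma/N_\gamma$.}
\end{equation}
Indeed, if a proper subset of them spanned, then Lemma~\ref{HN} would show that a proper subset of the
basis $\{E_h\}$ spans $U$.

\section{Integral forms in types $C_n$ and $D_n$}\label{sec:int}

In this section, $\fg$ is of type $C_n$ or $D_n$, and $<$ and $N_\gamma$ refer to the
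order~\eqref{eq:order}. We exhibit families in $\bU$ and in its dual lattice whose Gram matrix is
invertible over $\CZ$. This forces both families to be bases.

\subsection{The pairing}

We use the standard pairing of~\cite{Enr00,NT21}, and prove the properties that we need. For
$F\in S_\gamma$ and a word $w=e_{i_1,r_1}\cdots e_{i_k,r_k}$ of weight $\gamma$, put
\begin{equation}\label{eq:pairing}
  \langle F,w\rangle=\prod_i(1-v_i^2)^{-\gamma_i}\cdot
  \Big(\text{coefficient of $x_1^{r_1}\cdots x_k^{r_k}$ in }\frac{F}{\prod_{a<b}\zeta(x_a/x_b)}\Big),
\end{equation}
expanded in $|x_1|\gg\dots\gg|x_k|$. Different weights pair to zero.

Let $F=\Psi(w')$ for a word $w'$. By~\eqref{eq:word}, the fraction is a sum over the color-preserving
matchings of the letters of $w$ and $w'$, with a factor $g(x_b/x_a)$ for each pair $a<b$ that occurs
in $w'$ in the opposite order. The $l$-th term of this factor moves $l$ units of degree, within the
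pair, to the letter that comes first in $w'$. A choice of terms contributes exactly when these moves
turn the modes of $w'$ into those of $w$. Undoing the moves is the same procedure with $w$ and $w'$
exchanged. Hence $\langle\Psi(w'),w\rangle=\langle\Psi(w),w'\rangle$.

We thus get a symmetric form on $U$, which we now identify with $S$. The form is invariant under
shifts, and the spaces $U_{\gamma,d}$ are mutually orthogonal. By definition,
\begin{equation}\label{eq:coprod}
  \langle F,u'u''\rangle=\langle\Delta F,u'\otimes u''\rangle,\qquad
  \Delta F=\frac{F(X',X'')}{\zeta(X'/X'')}\ \text{ expanded in }X'\gg X'',
\end{equation}
where the sets of variables $X',X''$ have the weights of $u',u''$. Put
$\bU^*=\{u\in U:\langle\bU,u\rangle\subset\CZ\}$. Both $\bU$ and $\bU^*$ are graded and stable under
shifts.

\begin{Lem}\label{dual}
Let $u'\in\bU^*_{\gamma'}$ and $u''\in\bU^*_{\gamma''}$. Then $u'u''\in\bU^*$. If $\delta$ divides $d_j$
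for every $j$ with $\gamma''_j\neq0$, then also
$u'u''-v^{\pm(\gamma',\gamma'')}u''u'\in(v^{2\delta}-1)\,\bU^*$.
\end{Lem}

\begin{proof}
A product of divided powers $e_{i,r}^{(k)}$ of one color with strictly decreasing $r$ is, up to a
shift and a power of $v$, a Hall-Littlewood polynomial with parameter $t=v_i^{-2}$. These polynomials
form a $\BZ[t]$-basis of the symmetric polynomials over $\BZ[t]$ \cite[III.2]{Mac95}. Hence $\bU$ is
the $\CZ$-span of the products $H=P_1\star\dots\star P_k$, where each $P_a$ is a symmetric Laurent
polynomial over $\CZ$ in variables of one color. Summing over the decompositions $X'=\bigsqcup X'_a$
and $X''=\bigsqcup X''_a$, we have
\begin{equation}\label{eq:split}
\begin{gathered}
  \Delta H=\sum\ \Gamma\cdot\prod_aP_a(X'_a,X''_a)\prod_{a<b}\zeta(X'_a/X'_b)\,\zeta(X''_a/X''_b),\\
  \Gamma=\prod_{a<b}g(X''_a/X'_b)\prod_a\zeta(X'_a/X''_a)^{-1}.
\end{gathered}
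\end{equation}
Fix the weights $\gamma'_a,\gamma''_a$ of the sets $X'_a,X''_a$. Replace $\Gamma$ by any Laurent
polynomial over $\CZ$ that is symmetric in each of these sets. Then the corresponding part of the
sum~\eqref{eq:split} lies in $\bU\otimes\bU$, so it pairs with $u'\otimes u''$ into $\CZ$. This applies
to each component of $\Gamma$ of fixed degree in $X'$, and only finitely many components contribute.
So $u'u''\in\bU^*$.

By~\eqref{eq:g}, we have $\Gamma\equiv v^{-c}$ modulo $v^{2\delta}-1$, where
$c=\sum_{a<b}(\gamma''_a,\gamma'_b)$. The pairing $\langle H,u''u'\rangle$ is given by the same sum,
with $X'$ and $X''$ exchanged in $\Gamma$. That series is congruent to $v^{-c'}$, where
$c'=\sum_{a<b}(\gamma'_a,\gamma''_b)$. Both $c$ and $c'$ are multiples of $\delta$, and
$(\gamma',\gamma'')-c-c'=\sum_a(\gamma'_a,\gamma''_a)$ is a multiple of $2\delta$. Hence
$v^{-c}\equiv v^{\pm(\gamma',\gamma'')}v^{-c'}$, which gives the second claim.
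\end{proof}

\subsection{The finite quantum group}

Let $U^{\fin}\subset U$ be the subalgebra generated by the $e_{i,0}$, and let $\bU^{\fin}$ be the
$\CZ$-subalgebra generated by their divided powers. On $U^{\fin}$, only the constant terms of $g$
contribute to~\eqref{eq:pairing}. So our form pulls back to Lusztig's nondegenerate form on the
positive half of $U_v(\fg)$, normalized as in~\cite[\S2.1]{BKM14} with $q=v$. In particular, $U^{\fin}$
is that positive half. We write $\doteq$ for equality up to a unit of $\CZ$, and quote the following
facts. Our orders are opposite to those of~\cite{BKM14}.

\begin{Thm}\label{finite}
For any convex order on $\Delta^+$, Lusztig's root vectors $r_\beta\in U^{\fin}_\beta$ have the
following properties.

\noindent
\textup{(a) (\cite{Lus93}, see \cite[\S2.4]{BKM14})} The ordered monomials in the $r_\beta^{(k)}$ form a
$\CZ$-basis of $\bU^{\fin}$. Up to units, the ordered monomials in the $r^*_\beta$ form the dual basis.

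\noindent
\textup{(b) (\cite{LS91})} If $\beta$ precedes $\beta'$, then $r_{\beta'}r_\beta\doteq r_\beta r_{\beta'}$
modulo the $K$-span of the ordered monomials in the roots strictly between $\beta$ and $\beta'$.

\noindent
\textup{(c) (\cite[Theorem 4.2]{BKM14})} Suppose also that $\beta+\beta'$ is a root, and is not a sum of
two roots strictly between $\beta$ and $\beta'$. Then
$[r_\beta,r_{\beta'}]_{v^{(\beta,\beta')}}\doteq[l+1]_v\,r_{\beta+\beta'}$, where $l$ is the largest
integer such that $\beta-l\beta'$ is a root.
\end{Thm}

For the order $<$, part (c) gives $r_\beta\doteq E^-_\beta$. Indeed, in each bracket
of~\eqref{eq:brackets}, the weight of the left entry immediately precedes the total weight, unless the
latter is $[i,n]$. In that case one root intervenes, and subtracting it from $[i,n]$ does not give a
positive root. Moreover $l=0$, except that $l=1$ for $[i,n,i]$.

The relations~\eqref{eq:quad}--\eqref{eq:serre} are preserved by the ring automorphism
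\[
  u\mapsto\bar u,\qquad\bar v=v^{-1},\quad\overline{e_{i,r}}=e_{i,-r}.
\]
It preserves $\bU^{\fin}$ and $N_\gamma$, and it exchanges $E^+_\beta$ with $E^-_\beta$. So the ordered
monomials in the divided powers of the $E^+_\beta$ also form a basis of $\bU^{\fin}$.

We need a second convex order. Let $\tp(\beta)$ be the largest $i$ with $\beta_i\neq0$. In types $C_n$
and $D_n$, this coefficient $\beta_i$ equals $1$. Let $\prec$ be the slope order for
$\theta(\gamma)=(\gamma_n,\dots,\gamma_1)$, along which $\tp$ is nondecreasing. Let $Y_\beta$ be
Lusztig's root vectors for $\prec$, and define their shifts
\[
  Y_{\beta,s}=x_{\tp(\beta),1}^s\cdot Y_\beta\in U^{\geq0}_{\beta,s}\qquad(s\geq0).
\]

\begin{Lem}\label{members}
\textup{(a)} If $E$ is a shift of $E^\pm_\beta$ or of $Y_\beta$, then $E^{(k)}\in\bU$ and $E^*\in\bU^*$.

\noindent
\textup{(b)} If $X'$ is nonempty and omits $x_{\tp(\beta),1}$, then $Y_\beta(\xi X',X'')\to0$ as
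$\xi\to\infty$.
\end{Lem}

\begin{proof}
(a) We may ignore shifts. The divided powers lie in $\bU^{\fin}$ by the above. Clearly
$e_{j,0}^*\in\bU^*$. For nonsimple $\beta$, the element $(E^\pm_\beta)^*$ has one of the forms
\[
  \frac{[(E^\pm_{\beta-\alpha_j})^*,\,e^*_{j,0}]_\lambda}{v_j-v_j^{-1}},\qquad
  \frac{[(E^\pm_{[i,n-1]})^*,\,(E^\pm_{[i,n]})^*]_\lambda}{v-v^{-1}}.
\]
By induction and Lemma~\ref{dual}, with $\delta=d_j$ or $\delta=1$, it lies in $\bU^*$. By
Theorem~\ref{finite}(a) for $\prec$, the element $Y_\beta^*$ pairs integrally with $\bU^{\fin}$. By the
same statement for $<$, it is a $\CZ$-combination of products of the $(E^-_{\beta'})^*$. So it lies in
$\bU^*$.

(b) By~\eqref{eq:word}, the limit exists and lies in $U^{\fin}\otimes U^{\fin}$. By~\eqref{eq:coprod},
its pairing with $u'\otimes u''\in U^{\fin}\otimes U^{\fin}$ is $\langle Y_\beta,u'u''\rangle$. Call a
root \emph{small} if its top is less than $\tp(\beta)$. Let $u''$ be a $\prec$-ordered monomial. Its
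small factors come first, and their product with $u'$ has nonzero weight and only colors less than
$\tp(\beta)$. Reordering that product, we write $u'u''$ as a combination of $\prec$-ordered monomials
that begin with a small root. These are orthogonal to $Y_\beta$ by Theorem~\ref{finite}(a). As the form
on $U^{\fin}$ is nondegenerate, the limit is zero.
\end{proof}

\subsection{Bases of the two lattices}

The next proof is a triangular form of the factorization of the pairing along slopes,
cf.~\cite[\S2]{NT24}.

\begin{Prop}\label{gram}
For any total order on $\Delta^+\times\BN$, the ordered monomials $Y_h^{\dv}$ and $Y_h^*$ form
$\CZ$-bases of $\bU\cap U^{\geq0}$ and $\bU^*\cap U^{\geq0}$ respectively. The pairing between these
two lattices is perfect in each weight and degree.
\end{Prop}

\begin{proof}
Group the pairs $(\beta,s)$ into \emph{blocks} according to the value of $(\tp(\beta),s)$. Order the
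blocks by increasing $\tp(\beta)$, then by decreasing $s$, and use $\prec$ inside each block. Let
$W_h$ be the monomial $Y_h^{\dv}$ for this special order, while $Y_h^*$ is taken in an arbitrary
order. Let $h|_B$ be the restriction of $h$ to a block $B$, and let $\wt_B(h)$ be its weight. We show
that the matrix $\langle Y^*_h,W_{h'}\rangle$, in fixed weight and degree, has unit determinant.

Let $B=(i,s)$ be the first block that meets the support of $h$ or $h'$. Write $W_{h'}=u'u''$ with
$u'=W_{h'|_B}$. The weight $\gamma'$ of $u'$ involves only colors $\leq i$, and the degree of $u'$ is
$s\gamma'_i$. By~\eqref{eq:coprod}, only the coefficient of $\xi^{s\gamma'_i}$ in the expansion of
$Y_h^*(\xi X',X'')/\zeta(\xi X'/X'')$ at $\xi=\infty$ contributes to the pairing.

In each summand of the shuffle product $Y^*_h$, the factors $\zeta$ between $X'$ and $X''$ tend to
powers of~$v$. Consider a factor $Y^*_{\beta,s'}$ that receives a nonempty part of $X'$. By the choice
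of $B$, we have $\tp(\beta)\geq i$. If that part omits the variable of color $\tp(\beta)$, the factor
tends to $0$ by Lemma~\ref{members}(b). Otherwise $\tp(\beta)=i$ and the factor is $O(\xi^{s'})$, where
$s'\leq s$ with equality only in $B$. There are at most $\gamma'_i$ factors of the second kind, and
$s\geq0$. So the summand is $o(\xi^{s\gamma'_i})$ unless all of $X'$ goes to factors from $B$.

Hence the pairing vanishes unless $\wt_B(h)-\wt_B(h')\in Q^+$. If the two weights are equal, it is
\[
  v^c\,\langle Y^*_{h|_B},u'\rangle\,\langle Y^*_{h-h|_B},u''\rangle,
\]
with $c$ depending only on $h$, and we repeat the argument with the next block. So the matrix is block
triangular for the lexicographic order on the sequences $(\wt_B(h))_B$. After rescaling the rows by
powers of $v$, each diagonal block is a tensor product of matrices
$\langle Y^*_{h|_B},W_{h'|_B}\rangle$. By shift invariance, these may be computed in $U^{\fin}$. By
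Theorem~\ref{finite}(b) and induction, a product of the $Y_\beta$ in any order is a unit times the
$\prec$-ordered product, plus ordered monomials with lexicographically smaller exponents. By
Theorem~\ref{finite}(a), each of these matrices is thus triangular with units on the diagonal. This
proves that the determinant is a unit.

Both families have $\varkappa(\gamma,d)=\dim U^{\geq0}_{\gamma,d}$ elements, so both are $K$-bases of
$U^{\geq0}_{\gamma,d}$. By Lemma~\ref{members}(a), we have $W_h\in\bU$ and $Y^*_h\in\bU^*$, so the Gram
matrix is invertible over $\CZ$. An element of $\bU\cap U^{\geq0}$ pairs integrally with the $Y_h^*$,
hence has integral coordinates in the basis $W_h$. Likewise, the $Y_h^*$ form a $\CZ$-basis of
$\bU^*\cap U^{\geq0}$, and the pairing is perfect.

The statement about $Y_h^*$ holds for every order. So the transition matrix between the families
$Y^*_h$ for two orders has unit determinant. Now $Y_h^{\dv}$ is $Y_h^*$ times a scalar that does not
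depend on the order. Hence the matrix expressing the $Y_h^{\dv}$ through the $W_h$, which is integral,
has unit determinant too.
\end{proof}

From now on we apply Proposition~\ref{gram} to the order $<$ of Subsection~\ref{ssec:roots}.

\begin{Lem}\label{units}
Any shift of $Y_\beta$ and any shift of $E^\pm_\beta$ of the same degree agree modulo $N_\beta$, up to a
unit of $\CZ$.
\end{Lem}

\begin{proof}
By~\eqref{eq:pure}, the image of $U_{\beta,0}$ in $U_\beta/N_\beta$ is a line, spanned by
$E^\pm_\beta$. We have $Y_\beta\in\bU^{\fin}_\beta\subset\CZ E^\pm_\beta+N_\beta$, while
Proposition~\ref{gram} gives $E^\pm_\beta\in\CZ Y_\beta+N_\beta$. So $Y_\beta\doteq E^\pm_\beta$ modulo
$N_\beta$.

If $\sum p_j\beta_j=0$, then $\tau_p$ acts on this line by a scalar $c(p)$, and it remains to see that
$c(p)$ is a unit. Let $\epsilon_j$ be the standard basis of $\BZ^I$. The vectors
$p=\epsilon_j-\beta_j\epsilon_{\tp(\beta)}$ generate the lattice of all such $p$. For these,
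Proposition~\ref{gram} applied to $\tau_{\epsilon_j}Y_\beta\in\bU\cap U^{\geq0}$ gives $c(p)\in\CZ$.
The bar automorphism conjugates $\tau_p$ into $\tau_{-p}$, so $c(p)^{-1}=\overline{c(p)}\in\CZ$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{lus} and~\ref{rtt}]
Let $(L,\circ)$ be either $(\bU,\dv)$ or $(\bU^*,*)$. By Lemmas~\ref{dual} and~\ref{members}, $L$ is a
$\CZ$-algebra that contains all $E^\circ_h$. These monomials are independent by Theorem~\ref{pbwd}.

Let $u\in L_\gamma$. By Proposition~\ref{gram}, for large $M$ it is a $\CZ$-combination of the monomials
$\tau^{-M}Y^\circ_h$. The mixed ones lie in $N_\gamma(L)$. By Lemma~\ref{units} and~\eqref{eq:ideal},
the pure ones are congruent modulo $N_\gamma$ to unit multiples of distinct pure monomials
$E^\circ_{h'}$. This has two consequences. First, the pure $E^\circ_{h'}$ span $L_\gamma$ modulo
$L\cap N_\gamma$. Second, if $u\in N_\gamma$, then no pure monomial occurs, by~\eqref{eq:pure}; thus
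$L\cap N_\gamma=N_\gamma(L)$. Lemma~\ref{HN} now shows that the $E_h^\circ$ span $L$.

For $L=\bU$, this is Theorem~\ref{lus}. For $L=\bU^*$, it shows that $\CU=\bU^*$ for any choices, with
basis $E^*_h$. Finally, $\bU$ is the dual lattice of $\bU^*$ by the last assertion of
Proposition~\ref{gram} and~\eqref{eq:exhaust}.
\end{proof}

\end{document}
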